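\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{The Weak Order Barrier for Stochastic Runge-Kutta Methods\\
with a Number of Stages Independent of the Noise Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak orders $p$ that stochastic Runge-Kutta methods can reach with a number of stages independent of the dimension $m$ of the Wiener process. For It\^o and for Stratonovich equations with general noise, these are exactly the orders $p\le4$. Order four is attained by an explicit method that uses $O(m)$ discrete random variables per step. Every method of order five, explicit or implicit, needs at least $c\,m^{1/5}$ drift stages. From order six on, the total number of stages for the columns of the diffusion grows faster than linearly in $m$.
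\end{abstract}

\section{Introduction}

Weak order conditions for stochastic Runge-Kutta (SRK) methods are available for every order. R\"o\ss ler \cite[Theorem~6.4]{Ro06} attaches equations to colored rooted trees and proves that they imply weak order $p$; see also \cite{DK08,BDK26}. His theorem does not say how many stages are needed to solve the equations. The main concern is the dependence on the dimension $m$ of the Wiener process. Early methods of order two used about $m^2$ function evaluations per step. Methods of order two with a number of stages independent of $m$ were found by R\"o\ss ler \cite{Ro07,Ro09} and improved by Tang and Xiao \cite{TX17} and by Busnot Laurent, Debrabant and Kv\ae rn\o\ \cite{BDK26}. Order three is known for additive noise \cite{De10}. For general noise we know of no such method beyond order two.

Cubature on Wiener space, due to Lyons and Victoir \cite{LV04}, gives every order for each fixed $m$. The formulas of degree seven of Shinozaki \cite{Sh17} and of Ferrucci, Herschell, Litterer and Lyons \cite{FHLL24} give order three for general $m$, in terms of iterated Lie brackets of the vector fields. Closest to our construction is the work of Ninomiya and Ninomiya \cite{NN09}. They compose flows with Gaussian coefficients and solve each flow by a deterministic Runge-Kutta method. They obtain order two with two flows and note that three flows do not give order three. A barrier at order two is known for splitting methods with positive time steps \cite{AS18}. It does not apply to SRK methods.

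In this paper we show that the number of stages can be bounded independently of $m$ if and only if $p\le4$. Section~\ref{S2} fixes the class of methods, and Section~\ref{S3} proves that certain tree conditions are necessary. In Section~\ref{S4} we build a finite-dimensional model of the iterated integrals of the Wiener process, which yields a method of order four in Section~\ref{S5}. Section~\ref{S6} contains the lower bounds and the main result, Theorem~\ref{main}.

\medskip
Let $W=(W^1,\dots,W^m)$ be a Wiener process and put $W^0_t=t$. We consider the equation
\begin{equation}\label{sde}
dX_t=b^0(X_t)\,dt+\sum_{k=1}^m b^k(X_t)*dW^k_t,\qquad X_0=x\in\R^d,
\end{equation}
where $*$ stands for It\^o or Stratonovich integration. The $b^k$ are smooth and Lipschitz, with all derivatives of polynomial growth. In the Stratonovich case the drift of the equivalent It\^o equation is also assumed to be Lipschitz. We write $C_P^l$ for the functions whose derivatives up to order $l$ have polynomial growth. Norms of vectors, matrices and tensors are Euclidean (Hilbert-Schmidt) norms.

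\begin{Def}
A method has weak order $p$, for a given $m$ and a given calculus, if for all $d$, all equations \eqref{sde}, all $T>0$ and all $f\in C_P^\infty$, its approximation $Y_N$ with step size $h=T/N$ satisfies $Ef(Y_N)-Ef(X_T)=O(h^p)$.
\end{Def}

We use Milstein's theorem in the following form; see \cite{MT04} and \cite[Theorem~1.2 and Lemma~1.3]{Ro06}.

\begin{Thm}\label{milstein}
Let the steps of a method be independent copies of a random map $\Psi_h$. Suppose that for $h\le1$ and all $f\in C_P^{2p+2}$
\begin{gather*}
\|\Psi_h(x)-x\|\le K(1+\|x\|)\sqrt h,\qquad \|E(\Psi_h(x)-x)\|\le K(1+\|x\|)h,\\
|Ef(\Psi_h(x))-Ef(X_h)|\le K_f(x)h^{p+1},
\end{gather*}
where $K_f$ has polynomial growth. Then the global weak error is $O(h^p)$.
\end{Thm}

\section{The Stochastic Runge-Kutta Methods under Consideration}\label{S2}

An SRK method with stage numbers $s_0,\dots,s_m$ is given by
\begin{equation}\label{srk}
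H_i^k=Y_n+\sum_{l=0}^m\sum_{j=1}^{s_l}Z_{ij}^{kl}\,b^l(H_j^l),\qquad
Y_{n+1}=Y_n+\sum_{k=0}^m\sum_{i=1}^{s_k}z_i^k\,b^k(H_i^k),
\end{equation}
for $0\le k\le m$ and $1\le i\le s_k$. The coefficients $z_i^k,Z_{ij}^{kl}$ are real random variables with finite moments of all orders, drawn independently in each step. Their joint law may depend on $h$ and $m$ in any way, but not on $d$ or on the $b^k$. The method may be implicit. Thus $s_k$ is the number of points at which $b^k$ is evaluated.

This class contains that of \cite{BDK26}. It also contains the $s$-stage methods of \cite{Ro06}, for which $s_0=s$. There the coefficients of $b^0$ are deterministic multiples of $h$, and the others are linear combinations of finitely many random variables of size $\sqrt h$. Our lower bounds hold for all methods \eqref{srk}, and our construction lies in the smaller class of \cite{Ro06}.

\section{Iterated Integrals and Necessary Order Conditions}\label{S3}

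Let $u=k_1\dots k_n$ be a word in the letters $0,\dots,m$. Its \emph{weight} $|u|$ is $n$ plus the number of its zeros. We denote by $S(u)$ the iterated Stratonovich integral of $dW^{k_1}_{t_1}\cdots dW^{k_n}_{t_n}$ over $0<t_1<\dots<t_n<1$. The same integral in the calculus of \eqref{sde} is denoted by $S_*(u)$. The two agree if the nonzero letters of $u$ are distinct.

We recall some standard facts \cite{LV04,FV10}. Identify $u$ with $e_{k_1}\cdots e_{k_n}$ in the tensor algebra. The series $\sum_uS(u)u$ is the exponential of a Lie series, products of its coefficients obey the shuffle relations, and
\begin{equation}\label{fawcett}
E\sum_uS(u)u=\exp\Big(e_0+\frac12\sum_{k=1}^me_k^2\Big).
\end{equation}
Let $E_k$ denote integration over $W^k$. If $k\ge1$ does not occur in $u,u',v$, and $u'$ is not empty, then
\begin{equation}\label{Ek}
E_kS(ukkv)=\tfrac12S(u0v),\qquad E_kS(uku'kv)=0,\qquad E_k[S(ukv)S(k)]=S(u0v).
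\end{equation}
Finally, consider a product of multiple Wiener integrals in which each $W^k$ that occurs does so in exactly two factors, once in each. Its expectation is obtained by identifying the two corresponding variables of the kernels and integrating over $[0,1]$. This is clear for product kernels and extends by continuity. We call it the \emph{contraction rule}.

With $e=(1,\dots,1)^T$, the normalized elementary weight of the unbranched tree with colors $u$ is
\[
\varphi(u)=h^{-|u|/2}\,(z^{k_n})^TZ^{k_nk_{n-1}}\cdots Z^{k_2k_1}e .
\]
Since $\varphi(rlk)$ is a multiple of the product of $(z^k)^TZ^{kl}$ and $Z^{lr}e\in\R^{s_l}$, we have
\begin{equation}\label{rank}
\rank\big(\varphi(rlk)\big)_{1\le r,k\le m}\le s_l\qquad(0\le l\le m).
\end{equation}

\begin{Prop}\label{necessary}
If \eqref{srk} has weak order $p$ and $|u_1|+\dots+|u_r|\le2p$, then
\[
E\big(\varphi(u_1)\cdots\varphi(u_r)\big)\to E\big(S_*(u_1)\cdots S_*(u_r)\big)\qquad\text{as }h=1/N\to0.
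\]
\end{Prop}

\begin{Proof}
Consider the linear equation $b^k(x)=xe_k$ in the tensor algebra truncated above weight $2p$, with $x_\emptyset=1$. The stage equations are triangular, and one step multiplies $x$ from the right by $1+\sum_{u\neq\emptyset}h^{|u|/2}\varphi(u)u$.

Give the coordinate $x_u$ the degree $|u|$, and let $\mathcal P$ be the finite-dimensional space of polynomials of degree at most $2p$. The transition operators $Q_h$ of the method and $P_t=\exp(t\mathcal L)$ of the equation act on $\mathcal P$. Both are the identity plus an operator that lowers the degree. Weak order $p$ gives $Q_h^N=P_1+O(h^p)$ on $\mathcal P$. The logarithm is a polynomial map on such operators, so $N\log Q_h=\mathcal L+O(h^p)$. Hence $Q_h=P_h+O(h^{p+1})$. Apply this to $x_{u_1}\cdots x_{u_r}$ at the point $x=1$ and divide by $h^{(|u_1|+\dots+|u_r|)/2}$.
\end{Proof}

\section{Networks of Lie Tensors}\label{S4}

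Let $\cH$ be a finite-dimensional Euclidean space. The symmetric group $\mathfrak S_n$ permutes the slots of $\cH^{\otimes n}$. A tensor $X$ is a \emph{Lie tensor} if it is a linear combination of iterated commutators. Equivalently, $\Pi X=X$ for the Dynkin idempotent $\Pi\in\R[\mathfrak S_n]$. For $n=2$ this means antisymmetry, and for $n=3$ it means
\begin{equation}\label{lie3}
X(a,b,c)=X(c,b,a),\qquad X(a,b,c)+X(b,c,a)+X(c,a,b)=0.
\end{equation}
For words without zeros, let $\ell(u)$ be the coefficient of $u$ in $\log\sum_vS(v)v$. The $\ell(u)$ of a given length form a Lie tensor. Each $\ell(u)$ is a linear combination of the $S(v)$ with $v$ a permutation of $u$.

The following graphs pair Wiener indices, as do the exotic forests of \cite{LV20,BDK26}.

\begin{Def}
A \emph{network} $\mathcal N$ has finitely many vertices, each with an ordered set of legs. The number of legs of a vertex is its \emph{degree}, and the total number of legs is the \emph{weight} of $\mathcal N$. Some legs are joined in pairs by edges. The others are ordered and called \emph{open}. An edge with both ends at one vertex is a \emph{loop}, and a network without open legs is \emph{closed}.
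\end{Def}

Given Lie tensors $L_n\in\cH^{\otimes n}$, we define $\mathcal N(L)$ by placing $L_n$ at each vertex of degree $n$ and contracting along the edges. This value does not change when $\cH$ is enlarged.

A network also has a Wiener value. At a vertex of degree $n$ with a set $\rho$ of loops, give distinct letters to the loops and to the remaining legs, and integrate the letters of the loops out of $\ell(u)$. By \eqref{Ek}, the result is a multiple Wiener integral with a bounded kernel $\Lambda_n^\rho$. We write $\Lambda_n$ if there are no loops. Contracting these kernels in $L^2[0,1]$ along the remaining edges defines $\mathcal N(W)$. For closed $\mathcal N$ the contraction rule gives
\begin{equation}\label{closed}
\mathcal N(W)=E\prod_i\ell(u_i),
\end{equation}
where each edge has its own letter and $u_i$ is the word read at vertex $i$. Both values extend linearly to combinations of networks. For both, the inner product of two values is the value of the closed network obtained by joining the open legs. We say that $L$ \emph{reproduces} a closed network if $\mathcal N(L)=\mathcal N(W)$.

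\begin{Lem}\label{deg3}
There are Lie tensors $L_1,L_2,L_3$ over $\R^{10}$ that reproduce all closed networks of weight at most $8$ with degrees at most $3$.
\end{Lem}

\begin{Proof}
We write $w,J,T$ both for $L_1,L_2,L_3$ and for the kernels
\[
\Lambda_1=1,\qquad\Lambda_2(s,t)=\tfrac12\operatorname{sgn}(t-s),\qquad
\Lambda_3(r,s,t)=\tfrac1{12}+\Lambda_2(r,s)\Lambda_2(s,t).
\]
Put $M=T(\cdot,w,\cdot)$, and let $A$ be the antisymmetric part of $T(w,\cdot,\cdot)$. By \eqref{lie3}, $T(w,\cdot,\cdot)=A-M/2$, and $T(\cdot,\cdot,w)$ is its transpose. For the kernels, $J^2(s,t)=\frac12|t-s|-\frac14$ and $A(s,t)=\frac12(s+t-1)J(s,t)$. Integration gives
\begin{equation}\label{list}
\begin{gathered}
\|w\|^2=1,\quad\|J\|^2=\tfrac14,\quad\|Jw\|^2=\tfrac1{12},\quad\|J^2\|^2=\tfrac1{48},\quad M=J^2+\tfrac1{12}ww^T,\\
\ip AJ=0,\quad\|A\|^2=\tfrac1{96},\quad\ip T{Jw\otimes J}=\tfrac1{48},\quad\|T\|^2=\tfrac1{18},\quad\tr_{13}T=-\tfrac16w.
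\end{gathered}
\end{equation}
The last identity refers to the loop on the first and third legs, and follows from $E_k\ell(klk)=-S(l)/6$.

We claim that \eqref{lie3} and \eqref{list} determine the values of all networks in question. It suffices to treat connected networks. A loop at $J$ gives zero, and a vertex $T$ with a loop can be replaced by a multiple of $w$. So assume that there are no loops.
\begin{itemize}
\item Without $T$, the network is $w^TJ^aw$ with $a\le3$ or $\tr J^a$ with $a\le4$, up to sign. These vanish for odd $a$ and are listed for even $a$.
\item With one $T$, that tensor is contracted in some order with $w\otimes w\otimes w$, $w\otimes w\otimes Jw$, $w\otimes J$, $w\otimes J^2$ or $Jw\otimes J$. These cases reduce to $M$, $\ip AJ$ and $\ip T{Jw\otimes J}$.
\item With two $T$'s, there are three cases. If they are joined by three edges, we get a multiple of $\|T\|^2$. If each carries a $w$, we get a combination of $\|M\|^2$ and $\|A\|^2$. If $J$ is inserted in one of the three edges, we get zero. Indeed, split the two other slots into their symmetric and antisymmetric parts. By \eqref{lie3}, their contraction is a combination of two Gram matrices, hence symmetric.
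\end{itemize}

It remains to solve \eqref{list}. Let $w,f_1,f_2,f_3$ be orthonormal and orthogonal to $\R^6$. Let $J'$ be antisymmetric on $\R^6$ with eigenvalues $\pm i\mu_j$, where
\[
\mu_1^2=\tfrac1{60},\qquad\mu_{2,3}^2=\tfrac1{80}\big(1\pm3^{-1/2}\big).
\]
Take $v$ in the invariant plane of $\mu_1$ with $\|v\|^2=\frac1{12}$, and put
\[
y=J'v,\qquad M'=J'^2-vv^T,\qquad A'=[f_2,f_3]/\sqrt{480},\qquad T'=[v,J']+[f_1,[f_2,f_3]]/\sqrt{720}.
\]
Direct computation gives
\begin{gather*}
\|J'\|^2=\tfrac1{12},\quad\|J'^2\|^2=\|y\|^2=\tfrac1{720},\quad\|M'\|^2=\tfrac1{90},\quad\|A'\|^2=\tfrac1{240},\quad\|T'\|^2=\tfrac1{45},\\
\ip{T'}{v\otimes J'}=-M'(v,v)=\tfrac1{120},\qquad\tr_{13}T'=2y.
\end{gather*}
Define $J=J'+vw^T-wv^T$. For $a,b,c\perp w$, define $T(w,w,w)=0$ and
\begin{gather*}
T(a,w,w)=T(w,w,a)=\ip ya,\qquad T(w,a,w)=-2\ip ya,\qquad T(a,w,b)=M'(a,b),\\
T(w,a,b)=T(b,a,w)=(A'-M'/2)(a,b),\qquad T(a,b,c)=T'(a,b,c).
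\end{gather*}
Then \eqref{lie3} holds, $Jw=v$, and
\[
M=M'+yw^T+wy^T=J^2+\tfrac1{12}ww^T,\qquad A=A'+\tfrac32(wy^T-yw^T).
\]
The remaining equations of \eqref{list} follow from $y\perp v$, from $\tr M'=-\frac16$, and from
\begin{gather*}
\|J\|^2=\tfrac1{12}+\tfrac2{12},\qquad\|J^2\|^2=\tfrac1{90}+\tfrac2{720}+\tfrac1{144},\qquad\|A\|^2=\tfrac1{240}+\tfrac92\cdot\tfrac1{720},\\
\ip T{v\otimes J}=\big(1+\tfrac32\big)\tfrac1{120},\qquad
\|T\|^2=\tfrac6{720}+\tfrac32\cdot\tfrac1{90}+\tfrac2{240}+\tfrac1{45}.
\end{gather*}
\end{Proof}

Call a linear combination of networks \emph{small} if its terms have weight at most $4$ and degrees at most $3$. For small $\Theta,\Theta'$ with the same number of open legs, Lemma~\ref{deg3} gives
\begin{equation}\label{transfer}
\ip{\Theta(L)}{\Theta'(L)}=\ip{\Theta(W)}{\Theta'(W)}.
\end{equation}
In particular, $\Theta(L)=0$ if and only if $\Theta(W)=0$.

\begin{Lem}\label{deg4}
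After enlarging $\cH=\R^{10}$, there is a Lie tensor $L_4$ such that $L_1,\dots,L_4$ reproduce all closed networks of weight at most $8$ with degrees at most $4$.
\end{Lem}

\begin{Proof}
For a word $u$ of length four, $\ell(u)-S(u)$ is a polynomial in the $\ell(v)$ of shorter words. By \eqref{Ek}, a repeated letter in $S(u)$ gives either zero or $\frac12E_k[S(u')S(k)]$ with $u'$ of length three. So for each pair $\rho\subset\{1,2,3,4\}$ there is a small $t_\rho$ with two open legs and the following property. In any network, a vertex of degree four with the loop $\rho$ may be replaced by $t_\rho$ without changing the Wiener value.

Let $\mathcal D$ be the space of Wiener values of small combinations with four open legs. Write $\Lambda_4=\Theta_0(W)+R$, where $\Theta_0$ is small and $R\perp\mathcal D$. Since $\mathcal D$ is invariant under $\mathfrak S_4$, we have $\Pi R=R$ and may assume $\Pi\Theta_0=\Theta_0$. We take
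\[
L_4=\Theta_0(L)+F+R',
\]
where $F$ will correct the traces and $R'$ the quadratic networks.

\emph{Step 1: if $x\in\R[\mathfrak S_4]$ and $xR=0$, then $x\Pi=0$.}
The relation $x\Lambda_4\in\mathcal D$ says that $(x\ell)(1234)$ equals a polynomial in the $\ell(v)$ of shorter words. By the shuffle relations, both sides are combinations of the $24$ integrals $S(v)$ with $v$ a permutation of $1234$. Their kernels are linearly independent, so the coefficients agree. The identity therefore holds for the exponential of every Lie series. For a Lie tensor $X$ of degree four it gives $(xX)(1234)=0$. Taking $X=\Pi v$ for all these $v$ proves the claim.

\emph{Step 2: the traces.}
Put $d_\rho=(t_\rho-\tr_\rho\Theta_0)(L)$, a tensor on the slots of the complementary pair $\rho^c$. We have $\tr d_\rho=\tr d_{\rho^c}$, since the Wiener value of either side is that of the double loop on $\Lambda_4$ minus that on $\Theta_0$. Permutations act on families $(d_\rho)$ as they act on the traces of a tensor. The corresponding family of Wiener values is fixed by $\Pi$, because $\ell$ and $\Theta_0$ are. By \eqref{transfer}, so is $(d_\rho)$.

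Adjoin $\R^r$ to $\cH$, with $r\ge2$, and let $\delta$ be the identity tensor of $\R^r$. Write $\delta_\rho$ for $\delta$ placed on the slots $\rho$. For the three pairings $\pi=\{\rho,\rho^c\}$, define numbers $y_\pi$ by
\[
ry_\pi+\sum_{\pi'\ne\pi}y_{\pi'}=-\frac{\tr d_\rho}r,
\qquad\text{and put}\qquad
F=\frac1r\sum_\rho\delta_\rho\otimes d_\rho+\sum_\pi y_\pi\,\delta_\rho\otimes\delta_{\rho^c}.
\]
Then $\tr_\rho F=d_\rho$, $F\perp\cH^{\otimes4}$ and $\|F\|=O(r^{-1/2})$. The map $(d_\rho)\mapsto F$ is linear and commutes with permutations, so $\Pi F=F$.

\emph{Step 3: the quadratic networks.}
By Step~1, the seminorms $\|xR\|$ and $\|x\Pi\|$ on $\R[\mathfrak S_4]$ are equivalent. For large $r$ we therefore have $\|xF\|=\|x\Pi F\|\le\|xR\|$ for all $x$. Thus the matrix
\[
G(\sigma,\tau)=\ip{\sigma R}{\tau R}-\ip{\sigma F}{\tau F}\qquad(\sigma,\tau\in\mathfrak S_4)
\]
is positive semidefinite. It is invariant under left translations, and so is $G^{1/2}$. Adjoin four more orthonormal vectors $g_i$ and put
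\[
R'=\sum_\tau G^{1/2}(\tau,\mathrm{id})\,\tau(g_1\otimes g_2\otimes g_3\otimes g_4).
\]
Then $\ip{\sigma R'}{\tau R'}=G(\sigma,\tau)$. In particular $\|(1-\Pi)R'\|=0$. All traces of $R'$ vanish.

Now $L_4$ is a Lie tensor with $\tr_\rho L_4=t_\rho(L)$. So vertices of degree four with a loop can be removed in both values, without increasing the weight. If one vertex of degree four remains, the rest of the network is a small $\Theta$, and
\[
\ip{L_4}{\Theta(L)}=\ip{\Theta_0(W)}{\Theta(W)}=\ip{\Lambda_4}{\Theta(W)}.
\]
If two remain, the value is $\ip{L_4}{\sigma L_4}$ for some $\sigma$. The three summands of $L_4$ lie in mutually orthogonal invariant subspaces, so this equals
$\ip{\Theta_0(W)}{\sigma\Theta_0(W)}+\ip R{\sigma R}=\ip{\Lambda_4}{\sigma\Lambda_4}$.
\end{Proof}

\begin{Prop}\label{deg8}
There are Lie tensors $L_1,\dots,L_8$ over a finite-dimensional Euclidean space that reproduce all closed networks of weight at most $8$.
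\end{Prop}

\begin{Proof}
Let $\cH$ be the space of Lemma~\ref{deg4}, and work in $\cH\oplus\R^4$ with identity tensor $\delta$. Fix $5\le n\le8$. If a closed network $\mathcal N$ of weight at most $8$ has a vertex of degree $n$, the rest of it is a small network $\theta_{\mathcal N}$. With $\rho$ the set of loops at that vertex, the equation to be solved is
\[
\ip{L_n}{\delta_\rho\otimes\theta_{\mathcal N}(L)}=\ip{\Lambda_n^\rho}{\theta_{\mathcal N}(W)}.
\]
This is a finite linear system for the Lie tensor $L_n$. It is solvable if every linear relation among the left sides also holds among the right sides.

Suppose that a combination of the left sides vanishes for all Lie tensors. Applying $\Pi$ at the vertex gives another combination, with the same right side, that vanishes for all tensors. Collecting terms, it reads $\sum_\rho\delta_\rho\otimes\theta_\rho(L)=0$ with small $\theta_\rho$. Suppose that some $\theta_\rho(L)$ is nonzero, and choose such a $\rho$ maximal. Insert the $i$th basis vector of $\R^4$ into both slots of the $i$th loop of $\rho$, and vectors of $\cH$ into the other slots. Only terms $\rho'\supseteq\rho$ contribute, so $\theta_\rho(L)=0$, a contradiction. Hence all $\theta_\rho(L)$ vanish. By \eqref{transfer}, all $\theta_\rho(W)$ vanish, and so does the right side.
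\end{Proof}

\section{Construction of a Method of Order Four}\label{S5}

Let $\cH$ and $L$ be as in Proposition~\ref{deg8}. By Chow's theorem \cite[Theorem~7.28]{FV10}, the exponential of a Lie polynomial agrees up to any fixed degree with a finite product of exponentials of vectors. This use of the theorem goes back to \cite{LV04}. So there are $v_1,\dots,v_\kappa\in\cH$ with
\[
\gamma:=\exp(L_1+\dots+L_8)=\exp(v_1)\cdots\exp(v_\kappa)\qquad\text{up to degree }8.
\]
None of these data depends on $m$. Put $\xi^0=L_1$. Let $\xi^1,\dots,\xi^m\in\cH$ be random vectors all of whose coordinates are independent and have the five-point Gauss-Hermite distribution. This distribution has the standard normal moments up to order nine. Set $\Delta_j^k=\ip{v_j}{\xi^k}$.

\begin{Prop}\label{cubature}
For every $m$, up to and including weight $9$,
\begin{equation}\label{NN}
E\prod_{j=1}^\kappa\exp\Big(\sum_{k=0}^m\Delta_j^ke_k\Big)=\exp\Big(e_0+\frac12\sum_{k=1}^me_k^2\Big).
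\end{equation}
\end{Prop}

\begin{Proof}
For odd weights both sides vanish by symmetry. For $u=k_1\dots k_n$ with $|u|\le8$, the coefficient on the left is $E\ip{\gamma_n}{\xi^{k_1}\otimes\dots\otimes\xi^{k_n}}$. By Wick's formula it is a sum over the pairings $\pi$ of equal nonzero letters of $u$. In each term $\gamma_n$ is contracted along $\pi$, and with $L_1$ at each zero of $u$.

Such a term is a combination of closed networks of weight $|u|$, so it equals its Wiener value. By \eqref{closed} and the third identity in \eqref{Ek}, that value is $ES(u_\pi)$, where $u_\pi$ arises from $u$ by giving each pair its own letter. By \eqref{fawcett}, $ES(u_\pi)$ is nonzero only if all pairs are adjacent, and $\sum_\pi ES(u_\pi)=ES(u)$.
\end{Proof}

Equation \eqref{NN} is the one posed in \cite{NN09}, and we pass from it to a method as is done there. Fix an explicit deterministic Runge-Kutta method of order nine \cite{HNW93}, with $\nu$ stages. Put $\varepsilon=\sqrt h$. The map $\Psi_h$ consists of $\kappa$ successive steps of this method, each of step size one, for the vector fields
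\begin{equation}\label{fields}
F_j=\Delta_j^0\,a_\varepsilon+\varepsilon\sum_{k=1}^m\Delta_j^kb^k,\qquad j=1,\dots,\kappa.
\end{equation}
In the Stratonovich case $a_\varepsilon=\varepsilon^2b^0$. In the It\^o case
\[
a_\varepsilon(x)=\varepsilon^2b^0(x)-\frac\varepsilon2\sum_{k=1}^m\sum_{i=0}^8\omega_i\,b^k\big(x+i\varepsilon b^k(x)\big),
\]
where $\sum_i\omega_ig(i)=g'(0)$ for all polynomials $g$ of degree at most eight.

\begin{Prop}\label{order4}
For every $m$, $\Psi_h$ is an explicit SRK method of weak order four in the class of \cite{Ro06}. It has at most $9\kappa\nu$ stages for each $b^k$ and uses $m\dim\cH$ five-point random variables per step.
\end{Prop}

\begin{Proof}
Each evaluation of $F_j$ needs one value of $b^0$ and at most nine values of each $b^k$. The coefficients of $b^0$ are deterministic multiples of $h$. The others are linear in $\sqrt h$ and in the coordinates of the $\sqrt h\,\xi^k$. This gives the assertions on the form of the method.

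Let $\bar b^0$ be the Stratonovich drift of \eqref{sde}. In both cases $a_\varepsilon$ and $\varepsilon^2\bar b^0$ have the same Taylor polynomial of degree nine in $\varepsilon$. Also $F_j=O(\varepsilon)$, so each Runge-Kutta step agrees with the exact flow up to degree nine in $\varepsilon$. Hence the Taylor polynomial of degree nine of $f(\Psi_h(x))$ is obtained from the product in \eqref{NN} by substituting $\varepsilon^2\bar b^0\cdot\nabla$ for $e_0$ and $\varepsilon b^k\cdot\nabla$ for $e_k$, and applying the result to $f$.

By Proposition~\ref{cubature}, its expectation is $\sum_{j\le4}h^j\mathcal L^jf(x)/j!$, where $\mathcal L$ is the generator of \eqref{sde}. This is the expansion of $Ef(X_h)$, whose remainder is at most $K_f(x)h^5$. The method is explicit and the $\xi^k$ are bounded. So for $f\in C_P^{10}$ the tenth derivative of $f(\Psi_h(x))$ in $\varepsilon$ has polynomial growth in $x$, uniformly for $\varepsilon\le1$. This proves the local error estimate of Theorem~\ref{milstein} for $p=4$.

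Finally, the Lipschitz conditions and $\sum_i\omega_i=0$ give
\[
\Psi_h(x)-x=\varepsilon\sum_{j=1}^\kappa\sum_{k=1}^m\Delta_j^kb^k(x)+O\big(h(1+\|x\|)\big).
\]
The double sum has mean zero, so the other two hypotheses hold as well.
\end{Proof}

\section{Lower Bounds and the Order Barrier}\label{S6}

For large $m$, the elementary weights of a method of high order approximate integral operators on $L^2[0,1]$. These satisfy relations that are incompatible with \eqref{rank}. In this section $K$ denotes constants that depend neither on $m$ nor on the method.

Let $\chi=1$ in the It\^o case and $\chi=0$ in the Stratonovich case. With all indices in $\{1,\dots,m\}$, define vectors and matrices by
\begin{gather*}
w_k=\frac{\varphi(k)}{\sqrt m},\qquad V_{rk}=\frac{\varphi(rk)-\varphi(kr)+\varphi(r)\varphi(k)}{2m},\qquad U_{rk}=\frac{\varphi(r0k)}m,\\
B^l_{rk}=\frac{\varphi(lrk)}m,\qquad M^l_{rk}=\frac{\varphi(rlk)}m,\qquad y^l_k=\sqrt m\,V_{lk},\qquad q^l_k=\frac{2\varphi(llk)+\chi\varphi(0k)}{\sqrt m},\\
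A^l=B^l+M^l,\qquad C=\frac1{\sqrt m}\sum_lw_lB^l,\qquad M=\frac1{\sqrt m}\sum_lw_lM^l.
\end{gather*}
Then $V+V^T=ww^T$, $\rank U\le s_0$ and $\rank M^l\le s_l$. We write $X\approx X'$ if $\|X-X'\|^2\le K/m$, after averaging over any free upper indices.

\begin{Lem}\label{relations}
For a method of weak order five, there are a step size and a realization of the coefficients with the following properties. The squared norms of the above arrays, and $\|y^l\|^4$, are at most $K$ on average over $l$. Moreover,
\begin{gather}
\|w\|^2\approx1,\qquad\|V\|^2\approx\tfrac12,\qquad U\approx V^2\approx M,\qquad VB^l\approx A^lV,\label{r1}\\
Cw\approx Vw-2V^2w,\qquad C^Tw\approx(V^T)^2w,\label{r2}\\
(B^l)^Tw\approx V^Ty^l,\qquad(B^l)^Ty^l\approx V^Tq^l.\label{r3}
\end{gather}
For a method of weak order six we may require in addition
\begin{equation}\label{r4}
A^lB^k\approx A^kB^l,\qquad\frac1m\sum_lq^l(q^l)^T\approx V^Tww^TV+2V^TC.
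\end{equation}
\end{Lem}

\begin{Proof}
First replace $\varphi$ by $S_*$. Expand the expected squared norm of the difference of the two sides of a relation. Each term is an average, over all values of a fixed number of indices, of expectations bounded by $K$. The index tuples with a coincidence form a fraction $O(1/m)$.

For distinct indices, condition on the Wiener processes of the upper indices, not counting the summation index inside $C$ and $M$. Every other index occurs in exactly two factors, so the contraction rule applies. Up to $O(1/m)$ we obtain the same expression formed with functions and operators on $L^2[0,1]$. To list these, let $(V_0f)(s)=\int_s^1f(t)\,dt$, and let $c$ and $W^l$ act as multiplication by $t$ and by $W^l_t$. The correspondence is
\begin{gather*}
w\leftrightarrow1,\qquad V\leftrightarrow V_0,\qquad U,M\leftrightarrow V_0^2,\qquad C\leftrightarrow C_0:=cV_0,\\
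B^l\leftrightarrow W^lV_0,\qquad A^l\leftrightarrow V_0W^l,\qquad y^l\leftrightarrow W^l,\qquad q^l\leftrightarrow(W^l)^2.
\end{gather*}
For these objects the relations hold exactly. In the last relation the average over $l$ becomes an expectation, and both sides have the kernel $E(W^l_s)^2(W^l_t)^2=st+2\min(s,t)^2$. So each expected squared error is at most $K/m$. The bounds on the expected norms follow from the same expansion.

The terms in \eqref{r1}--\eqref{r3} are polynomials of weight at most five in the $\varphi(u)$, and those in \eqref{r4} have weight at most six. The norms to be bounded have weight at most eight. By Proposition~\ref{necessary}, all these estimates pass from $S_*$ to $\varphi$ for small enough $h$, at the cost of increasing $K$. Markov's inequality gives one realization that satisfies all of them.
\end{Proof}

Multiply the last relation of \eqref{r1} by $w_l/\sqrt m$ and sum over $l$. By the Cauchy-Schwarz inequality, $VC\approx(C+M)V$, and hence
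\begin{equation}\label{comm}
VC-CV\approx V^3.
\end{equation}
In a fixed finite dimension, the exact relation forces $V$ to be nilpotent, which contradicts $\tr V=\frac12$. The next lemma is a quantitative version of this observation. The function $\beta$ in its proof is the characteristic function of Liv\v sic.

\begin{Lem}\label{matrix}
Let $V,C,U$ be real square matrices with $V+V^T=ww^T$. Suppose that $\|w\|^2-1$, $V^2-U$ and
\[
\mathcal E=VC-CV-V^3,\qquad\eta_1=Cw-Vw+2V^2w,\qquad\eta_2=C^Tw-(V^T)^2w
\]
all have norm at most $\epsilon$. Then $\rank U+2\ge c_0\,\epsilon^{-2/5}$ with an absolute constant $c_0>0$.
\end{Lem}

\begin{Proof}
We may assume that $\epsilon$ is small. For $\operatorname{Re}z>0$ put
\[
R=(I+zV)^{-1},\qquad x(z)=Rw,\qquad\tilde x(z)=R^Tw,\qquad\beta(z)=1-z\,w^Tx(z).
\]
Take the inner product of $x/z+Vx=w/z$ with $x$ and pass to real parts. This gives
\begin{equation}\label{energy}
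2\operatorname{Re}z\,\|x(z)\|^2=1-|\beta(z)|^2,
\end{equation}
and the same holds for $\tilde x$. In particular $|\beta|\le1$, and $\|\tilde x\|\le1$ for $\operatorname{Re}z\ge1$.

Since $\ker V=\ker V^T\perp w$, the matrix $V$ has an inverse $D$ on its range, which contains $w$. We have $D+D^T=(Dw)(Dw)^T$. So for any vector $v$ in this range,
\[
|v^Te^{-tD}Dw|^2=-\frac d{dt}\|e^{-tD^T}v\|^2,
\]
and the integral of the left side over $t>0$ is at most $\|v\|^2$. Now $x(z)=(D+z)^{-1}Dw$ is the Laplace transform of $e^{-tD}Dw$. By Plancherel's theorem, for every matrix or row vector $G$ and every $\lambda>0$,
\begin{equation}\label{bessel}
\int_\R\|Gx(\lambda+i\omega)\|^2\,d\omega\le2\pi\|G\|^2.
\end{equation}
The same holds for $\tilde x$.

Put $a=\|w\|^2$ and $g(z)=w^TV^2Rw$. Then
\[
w^TVRw=\tfrac12a^2-zg,\qquad g'=-w^TV^3R^2w,\qquad\beta=1-az+\tfrac12a^2z^2-z^3g.
\]
Multiplying the identity $CR-RC=zR(V^3+\mathcal E)R$ by $w$ on both sides gives
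\[
zg'+(z+3)g-\tfrac12a^2=r(z):=z\,\tilde x^T\mathcal Ex-\eta_2^Tx+\tilde x^T\eta_1.
\]
Hence $\beta'+\beta=(1-a)(1-az)-z^2r$. For $N\ge1$ and $1\le\lambda\le2$, \eqref{bessel} yields
\[
\int_{-N}^N|(\beta'+\beta)(\lambda+i\omega)|^2\,d\omega\le K\epsilon^2N^6.
\]
Integrating $(e^z\beta)'$ along horizontal segments shows that
$|\beta(2+i\omega)|\le e^{-1}+\int_1^2|(\beta'+\beta)(\lambda+i\omega)|\,d\lambda$.
Since $4e^{-2}<1$, it follows from \eqref{energy} that
\[
4\int_{-N}^N\|x(2+i\omega)\|^2\,d\omega\ge N-K\epsilon^2N^6.
\]
On the other hand, let $P$ be the orthogonal projection onto the span of $w$, $Vw$ and the range of $U$. From $x=w-zVw+z^2V^2x$ we get $(I-P)x=z^2(I-P)(V^2-U)x$. By \eqref{bessel},
\[
\int_{-N}^N\|x(2+i\omega)\|^2\,d\omega\le2\pi(\rank U+2)+K\epsilon^2N^4.
\]
Thus $N\le8\pi(\rank U+2)+K\epsilon^2N^6$. Choose $N=(2K\epsilon^2)^{-1/5}$.
\end{Proof}

For the diffusion stages we use a compactness argument. Its rank step is the one in Kronecker's theorem on Hankel operators.

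\begin{Prop}\label{order6}
There is no sequence of methods of weak order six with $m\to\infty$ and $(s_1+\dots+s_m)/m$ bounded.
\end{Prop}

\begin{Proof}
Suppose that there is such a sequence. For each $m$, fix the arrays of Lemma~\ref{relations}. From now on the only randomness is an index $l$, uniform on $\{1,\dots,m\}$.

\emph{Step 1: passage to the limit.}
Every polynomial $f$ on $[0,1]$ is $P(V_0)1$ for a unique polynomial $P$. Put $\hat f=P(V)w$. From \eqref{r2} and \eqref{comm} we get, for each fixed $n$,
\[
CV^nw=V^{n+1}w-(n+2)V^{n+2}w+o(1),\qquad C^T(V^T)^nw=(n+1)(V^T)^{n+2}w+o(1).
\]
Multiply the first identity by $w^T$ and use \eqref{r2}. The numbers $a_n=w^TV^nw$ then satisfy $(n+3)a_{n+2}=a_{n+1}+o(1)$, with $a_0\to1$ and $a_1\to\frac12$. The operators $V_0$ and $C_0$ satisfy the same recursions exactly. Using $V^T=ww^T-V$, we conclude that $\ip{\hat f}{\hat g}\to\ip fg$. Moreover, up to $o(1)$, the matrices $V,V^T,C,C^T$ act on the $\hat f$ as $V_0,V_0^*,C_0,C_0^*$ act on the $f$.

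Consider $s_l$, the norms of $y^l,q^l,A^l,B^l$, and the countably many random variables
\[
\ip{y^l}{\hat f},\qquad\ip{q^l}{\hat f},\qquad\ip{\hat f}{A^l\hat g},\qquad\ip{\hat f}{B^l\hat g}
\]
for monomials $f,g$. They are tight, so along a subsequence they converge jointly in law. The limits define random functions $Y,Q\in L^2[0,1]$ and random bounded operators $A,B$. The operator $A-B$ has finite rank almost surely, because $\rank(A^l-B^l)\le s_l$.

\emph{Step 2: identification of $A$ and $B$.}
Multiplying the first relation of \eqref{r4} by $w_k/\sqrt m$ and summing gives $A^lC\approx(C+M)B^l$. Note that $C_0+V_0^2=V_0c$. Together with \eqref{r1} and \eqref{r3}, we obtain in the limit
\[
V_0B=AV_0,\qquad AC_0=V_0cB,\qquad B^*1=V_0^*Y.
\]
Since $V_0(c-V_0)=C_0=cV_0$ and $V_0$ is injective, the first two identities give $B(c-V_0)=cB$. Hence
\[
\ip{c^n1}{Bg}=\ip1{B(c-V_0)^ng}=\ip Y{V_0(c-V_0)^ng}=\ip Y{c^nV_0g}
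\]
for all $n$. So $Bg=Y\cdot V_0g$. As $V_0$ has dense range, $A$ has the kernel $1_{s<t}Y(t)$.

\emph{Step 3: moments of $Y$.}
The mean of $\ip{y^l}{\hat f}^2$ over $l$ is $\|V\hat f\|^2$, and the mean of $\|y^l\|^4$ is bounded. Hence $E\ip Yf^2=\|V_0f\|^2$. In particular,
\begin{equation}\label{second}
E\int_0^\delta Y^2\,dt=\tfrac12\delta^2\qquad(0<\delta\le1).
\end{equation}
Let $\eta$ be the limit of $\|y^l\|$. Then $\|Y\|\le\eta$ and $E\eta^2\le\lim\|V\|^2=\frac12=E\|Y\|^2$, so $\eta=\|Y\|$ almost surely. Thus the distance from $y^l$ to the span of the $\hat f$ with $\deg f\le n$ tends to zero in probability, as $m\to\infty$ and then $n\to\infty$. We may therefore pass to the limit in the second relation of \eqref{r3}. This gives $\ip Y{Bg}=\ip Q{V_0g}$ for all polynomials $g$, that is, $Q=Y^2$.

By the second relation of \eqref{r4} and Fatou's lemma,
\[
E\ip Qf^2\le\iint\big(st+2\min(s,t)^2\big)f(s)f(t)\,ds\,dt .
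\]
This holds for polynomials, and by Fatou's lemma again for all $f\in L^2$. For $f=1_{[0,\delta]}$ the right side is $\frac7{12}\delta^4$. With \eqref{second} and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{PZ}
P\Big(\int_0^\delta Y^2\,dt>0\Big)\ge\frac37\qquad(0<\delta\le1).
\end{equation}

\emph{Step 4: the rank.}
By Step~2, for smooth $F,G$ with compact support in $(0,1)$,
\[
\ip{F'}{(A-B)G'}=\int_0^1Y\,(FG)'\,dt.
\]
Suppose that $n$ disjoint open intervals meet the support of the distribution $Y'$. Choose $F_i,G_i$ supported in the $i$th interval, with $\int YF_i'\neq0$ and $G_i=1$ on the support of $F_i$. The resulting $n\times n$ matrix is diagonal and invertible, so $\rank(A-B)\ge n$.

Hence $Y'$ has finite support, and $Y$ is constant on a random interval $(0,\delta_0)$. Dividing \eqref{second} by $\delta$ and applying Fatou's lemma shows that this constant is zero almost surely. So the probability in \eqref{PZ} tends to zero with $\delta$, a contradiction.
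\end{Proof}

We can now state the main result.

\begin{Thm}\label{main}
The following statements hold both for It\^o and for Stratonovich equations \eqref{sde}.
\begin{enumerate}
\item[(i)] There is a number $s$ such that, for every $m$, an explicit SRK method with $s_0,\dots,s_m\le s$ has weak order four. It belongs to the class of \cite{Ro06} and uses $O(m)$ five-point random variables per step.
\item[(ii)] There is an absolute constant $c_1>0$ such that every SRK method of weak order $p\ge5$ has $s_0\ge c_1m^{1/5}$.
\item[(iii)] For SRK methods of weak order $p\ge6$, the least possible value of $(s_1+\dots+s_m)/m$ tends to infinity with $m$.
\end{enumerate}
In particular, weak order $p$ can be attained with a number of stages independent of $m$ if and only if $p\le4$.
\end{Thm}

\begin{Proof}
Part (i) is Proposition~\ref{order4}, and part (iii) is Proposition~\ref{order6}. For (ii), the relations \eqref{r1}, \eqref{r2} and \eqref{comm} allow us to apply Lemma~\ref{matrix} with $\epsilon=Km^{-1/2}$. With \eqref{rank} this gives $s_0+2\ge c_0K^{-2/5}m^{1/5}$. Finally $s_0\ge1$, since $E\varphi(0)\to1$ by Proposition~\ref{necessary}.
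\end{Proof}

\begin{Rem}
The proofs of (ii) and (iii) use only linear equations and polynomial test functions. The lower bounds therefore hold already for methods that have the stated order on these problems.
\end{Rem}

\begin{Rem}
The same threshold holds for equation \eqref{NN}. Suppose that it holds up to weight ten, for any random $\Delta_j^k$ with finite moments. Let $\varphi(u)$ be the coefficients of the product. By the shuffle relations, their moments of weight at most ten are those of the $S(u)$. Each factor contributes at most two to the rank of $U$. The proof of (ii) then shows that $\kappa$ grows at least like $m^{1/5}$. So \eqref{NN} can be solved with $\kappa$ independent of $m$ up to weight nine, and not beyond.
\end{Rem}

\section{Conclusions}

The rooted tree conditions describe SRK methods of every weak order, but only the orders up to four are compatible with a bounded number of stages. Order four is reached for general non-commutative noise by an explicit method with $O(m)$ function evaluations and random variables per step. Beyond order four, the method must approximate a commutation relation of the Volterra operator that has no finite-dimensional model.

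Some questions remain open. Our construction proves existence only: the number $9\kappa\nu$ has not been computed or optimized, and we give no Butcher array. We do not know whether the exponent $1/5$ is optimal. Finally, if the drift may be evaluated much more often than each diffusion column, one can ask for which orders the total $s_0+\dots+s_m$ can be $O(m)$. Theorem~\ref{main} shows that this is possible for $p\le4$ and impossible for $p\ge6$. It leaves $p=5$ undecided.

\end{document}
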